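\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Ha}{\mathbb H}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Slice rigidity in every dimension]{Slice rigidity for complete collections of complex geodesics in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a holomorphic map between bounded strongly (linearly) convex domains of $\C^n$, $n\geq 2$, is a biholomorphism as soon as every point lies on a complex geodesic along which the map is a Kobayashi isometry. This answers a question of Bracci, Kosi\'nski and Zwonek. More generally, there is a sharp threshold $\theta_n\in(0,1)$ such that a holomorphic map between $C^2$ strongly pseudoconvex domains is a covering whenever the Kobayashi norm of its differential has lower limit greater than $\theta_n$ at the boundary. For real analytic domains one boundary point suffices. For maps between balls we obtain optimal bounds on the size of the collection and on the codimension.
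\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complete hyperbolic complex manifold, with Kobayashi metric $k_M$ and Kobayashi distance $K_M$. A {\sl complex geodesic} of $M$ is a holomorphic isometry $\varphi:(\D,K_\D)\to(M,K_M)$, where $\D$ is the unit disc. A collection $\mathcal F$ of complex geodesics is {\sl complete} if their images cover $M$. Bracci, Kosi\'nski and Zwonek \cite{BKZ1} introduced the following notion.

\begin{definition}
The triple $(M,N,\mathcal F)$ has the {\sl slice rigidity property} if the only holomorphic maps $F:M\to N$ for which all the discs $F\circ\varphi$, $\varphi\in\mathcal F$, are complex geodesics of $N$ are biholomorphisms.
\end{definition}

Throughout, $n\geq 2$. For smooth bounded strongly (linearly) convex domains of $\C^n$ and a complete collection $\mathcal F$, the property is established in \cite{BKZ1} in two cases: when the closures of the geodesics have a common point, and when $n=2$. The main question left open there is whether completeness alone suffices for $n\geq 3$, already in the unit ball $\B^n$. We show that it does.

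\begin{theorem}\label{main}
Let $D,G\subset\C^n$ be bounded strongly pseudoconvex domains with $C^2$ boundary, and assume that $G$ is simply connected. Then $(D,G,\mathcal F)$ has the slice rigidity property for every complete collection $\mathcal F$ of complex geodesics of $D$.
\end{theorem}

Strongly linearly convex domains are strongly pseudoconvex and homeomorphic to a ball, so both cases above are included. The theorem fails if $G$ is not simply connected, and also if $D$ is only a real analytic strictly convex domain (Examples~\ref{ex-cover} and~\ref{ex-ell}).

Only an infinitesimal consequence of the hypothesis is used. For a holomorphic map $F:D\to G$ between domains as above, possibly of different dimensions, set
\[
\|dF_z\|:=\max_{v\neq 0}\frac{k_G(F(z);dF_z(v))}{k_D(z;v)}\leq 1,\qquad E_F:=\{z\in D:\|dF_z\|=1\}.
\]
The metrics are continuous and the distances are their integrated forms. Hence, if $F$ preserves distances along a non-constant real geodesic segment, that segment lies in $E_F$. In particular,
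\begin{equation}\label{geo-E}
\varphi(\D)\subset E_F\quad\text{whenever $\varphi$ and $F\circ\varphi$ are complex geodesics.}
\end{equation}
For balls there is the following dichotomy.

\begin{theorem}\label{ball}
Let $m\geq 1$ and let $F:\B^n\to\B^m$ be holomorphic. Then either $E_F$ is the zero set of a real analytic function which is not identically zero, or $E_F=\B^n$ and $F$ is a proper rational map. In the second case, if $m\leq 2n-2$, then $m\geq n$ and $F(z)=(z,0)$ up to automorphisms of the two balls.

In particular, $(\B^n,\B^n,\mathcal F)$ has the slice rigidity property whenever $\bigcup_{\varphi\in\mathcal F}\varphi(\D)$ has Hausdorff dimension greater than $2n-1$.
\end{theorem}

Both $2n-1$ and $2n-2$ are optimal (Example~\ref{ex-ball}). It is then natural to ask whether $\|dF_z\|=1$ can be relaxed to a lower bound, and whether any positive lower bound would do. Let
\[
\theta_n:=\sup\Big\{\inf_{z\in\B^n}\|dH_z\| \,:\, H:\B^n\to\B^n \text{ is holomorphic and not an automorphism}\Big\}.
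\]
The answer to the first question is yes, and to the second no.

\begin{theorem}\label{threshold}
For every $n\geq 2$ we have $0<\theta_n<1$.
\end{theorem}

The same constant governs all strongly pseudoconvex domains. Let $B_D(z,R)$ be the Kobayashi ball of center $z$ and radius $R$. For $A\subset D$, let $\mathcal H^s_\infty(A)$ be the infimum of $\sum_i(\operatorname{diam}A_i)^s$ over all countable covers of $A$, the diameters being measured with $K_D$. We call $E\subset D$ {\sl thick at} $p\in\partial D$ if there are $s>2n-1$ and $R,c>0$ such that $\mathcal H^s_\infty(E\cap B_D(z,R))\geq c$ for all $z\in D$ close to $p$.

\begin{theorem}\label{cover}
Let $D,G\subset\C^n$ be bounded strongly pseudoconvex domains with $C^2$ boundary and let $F:D\to G$ be holomorphic. For $p\in\partial D$ consider the conditions
\[
{\rm (a)}\quad \liminf_{z\to p}\|dF_z\|>\theta_n,\qquad\qquad {\rm (b)}\quad E_F \text{ is thick at } p.
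\]
\begin{enumerate}
\item If every $p\in\partial D$ satisfies {\rm (a)} or {\rm (b)}, then $F$ is a covering map.
\item If $\partial D$ and $\partial G$ are real analytic and one point $p\in\partial D$ satisfies {\rm (a)} or {\rm (b)}, then $F$ is a covering map.
\end{enumerate}
\end{theorem}

Coverings are always unbranched and surjective in this paper. They have $\|dF_z\|\equiv1$, so (1) is a characterization. By its definition, $\theta_n$ cannot be replaced by a smaller number.

A further result of \cite{BKZ1} gives slice rigidity for $D=\B^n$ and real analytic strongly (linearly) convex $G$, when the geodesics lie on concurrent lines and cover an open set. Such geodesics cover a one-sided neighborhood of some boundary point, so this is contained in (2). For $n\geq3$, covering an arbitrary open set is not enough, and (2) is false for $C^\infty$ boundaries (Example~\ref{ex-local}). In \cite{BKZ2} the same authors treat real geodesics with a common endpoint, and observe that a general complete family of real geodesics does not force $F$ to be a biholomorphism. By (1), between strongly pseudoconvex domains it always forces $F$ to be a covering. Theorem~\ref{cover} is also an analogue of Heins' characterization of finite Blaschke products \cite{He} and of its localization in \cite{KRR}.

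Let us describe the proof of Theorem~\ref{ball}. If $E_F=\B^n$, then $F$ is linear fractional along a real analytic family of lines. The argument of \cite{BKZ1} in $\B^2$ shows, by a computation special to that dimension, that these lines sweep out an open piece of the sphere. We complexify the family instead. This continues $F$ holomorphically across a boundary point, where $\|dF_z\|\equiv1$ forces the sphere to be mapped into the sphere. The kernel of the form \eqref{form}, from which the lines come, was used for ball quotients in \cite{CM,KM}. The propagation of equality along totally geodesic balls (Lemma~\ref{line}) also appears in the recent preprint \cite[Proposition~4.7]{RS} on rigidity in Schwarz lemmas. Proper maps which are linear along subspaces were studied in \cite{Hu2}.

To pass to general domains we use the double scaling and the path lifting of \cite{BKZ1}, together with Kerner's theorem, which we apply as in \cite{NS}.

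Two questions remain open. We do not know the value of $\theta_n$. We also do not know whether, for convex domains of finite type, a map which is isometric on a complete collection must be proper.

\section{The proof of Theorem~\ref{ball}}

Recall that
\begin{equation}\label{metric}
k_{\B^n}(z;v)^2=\frac{|v|^2}{1-|z|^2}+\frac{|\langle v,z\rangle|^2}{(1-|z|^2)^2}.
\end{equation}
Thus, for a holomorphic map $F:\B^n\to\B^m$,
\begin{equation}\label{form}
h_z(v):=k_{\B^n}(z;v)^2-k_{\B^m}(F(z);dF_z(v))^2
\end{equation}
is a positive semidefinite Hermitian form with real analytic coefficients, and $E_F=\{\det h_z=0\}$. We begin with the equality case of the Schwarz lemma.

\begin{lemma}\label{line}
If $v\neq0$ and $h_z(v)=0$, then $F$ is an isometry on the disc $(z+\C v)\cap\B^n$, and there is $c\in\C$ such that on this disc
\[
F(z+\zeta v)=F(z)+\frac{\zeta}{1-c\zeta}\,dF_z(v).
\]
\end{lemma}
\begin{proof}
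Automorphisms of balls are projective maps. So it is enough to show that $F(\zeta v)=\zeta u$ when $z=0$, $F(0)=0$, $|v|=1$ and $u:=dF_0(v)$ is a unit vector. The Schwarz lemma gives $\langle F(\zeta v),u\rangle=\zeta$. Hence $|F(\zeta v)-\zeta u|^2\leq1-|\zeta|^2$, and the maximum principle applies.
\end{proof}

The next proposition is the key point of the paper.

\begin{proposition}\label{extend}
If $E_F=\B^n$, then $F$ extends holomorphically to a ball $V$ centered at a point of $\partial\B^n$, and $F(V\cap\partial\B^n)\subset\partial\B^m$.
\end{proposition}
\begin{proof}
We write points of $\C^n$ as $(\zeta,w)\in\C\times\C^{n-1}$.

\smallskip
{\sl Step 1. A real analytic family of lines.}
On the open set where the rank of $h$ is maximal, the kernels of $h$ form a real analytic vector bundle of positive rank. Composing with automorphisms, we may assume that $0$ lies in this set, that $F(0)=0$, and that $(1,0)\in\ker h_0$. Hence there is a real analytic map $\lambda$, defined near $0\in\C^{n-1}$, such that $\lambda(0)=0$ and $X(w):=(1,\lambda(w))\in\ker h_{(0,w)}$. By Lemma~\ref{line}, for small $\zeta$ and $w$,
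\begin{equation}\label{family}
F(\zeta,w+\zeta\lambda(w))=F(0,w)+\frac{\zeta\, b(w)}{1-\zeta c(w)}.
\end{equation}
Here $b(w)=dF_{(0,w)}(X(w))$ is real analytic and nonzero. Differentiating twice in $\zeta$ gives $2c(w)b(w)=d^2F_{(0,w)}(X(w),X(w))$, so $c$ is real analytic too. Moreover $c(0)=0$, since $F(\zeta,0)$ is linear in $\zeta$.

\smallskip
{\sl Step 2. Complexification.}
Write $\lambda(w)=\tilde\lambda(w,\overline w)$ with $\tilde\lambda(w,\omega)$ holomorphic near $(0,0)$, and define $\tilde b,\tilde c$ likewise. Replacing $\lambda,b,c$ by $\tilde\lambda,\tilde b,\tilde c$ in \eqref{family}, we obtain an identity between holomorphic functions of $(\zeta,w,\omega)$ which holds for $\omega=\overline w$. It therefore holds for all small $(\zeta,w,\omega)$, and we put $\omega=0$. Thus $F\circ\Theta=R$ near the origin, where
\[
\Theta(\zeta,w):=(\zeta,w+\zeta\tilde\lambda(w,0)),\qquad R(\zeta,w):=F(0,w)+\frac{\zeta\,\tilde b(w,0)}{1-\zeta\,\tilde c(w,0)}.
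\]
For small $r>0$, both $\Theta$ and $R$ are holomorphic on $\{|\zeta|<2,\ |w|<r\}$. Since $\Theta(\zeta,0)=(\zeta,0)$, the identity $F\circ\Theta=R$ persists in a neighborhood of $\D\times\{0\}$.

\smallskip
{\sl Step 3. Extension.}
We have $\det d\Theta_{(\zeta,0)}=\det\big(I+\zeta\,\partial_w\tilde\lambda(0,0)\big)$, a polynomial in $\zeta$ which equals $1$ at $\zeta=0$. Choose $\zeta_0\in\partial\D$ which is not a root, and let $p:=(\zeta_0,0)$. Then $\Theta$ has a local inverse $\sigma$ on a ball $V$ centered at $p$, with $\sigma(p)=p$. For $t<1$ close to $1$ we have $\sigma(tp)=tp$, so $F=R\circ\sigma$ near $tp$. As $V\cap\B^n$ is convex, the holomorphic map $R\circ\sigma$ extends $F$ to $V$.

\smallskip
{\sl Step 4. Boundary values.}
Suppose that $|F(q)|<1$ for some $q\in V\cap\partial\B^n$. Then $k_{\B^m}(F(z);dF_z(v))\leq C|v|$ for $z$ near $q$. By \eqref{metric}, $\|dF_z\|\leq C\sqrt{1-|z|^2}$ there, which contradicts $E_F=\B^n$.
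\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
If $\det h\not\equiv0$ we are in the first case. Otherwise $E_F=\B^n$, so $F$ is non-constant and Proposition~\ref{extend} applies.

A non-constant holomorphic map sending an open piece of $\partial\B^n$ into $\partial\B^m$ is the restriction of an automorphism if $m=n$ (Poincar\'e and Alexander \cite{Al}). It is the restriction of a totally geodesic embedding if $n<m\leq2n-2$ (Huang \cite{Hu1}), and of a rational map for every $m\geq n$ (Forstneri\v c \cite[Theorem~1.4]{Fo}). The case $m<n$ cannot occur, because $(F,0)$ would be an automorphism of $\B^n$.

It remains to check that $F$ is proper. If not, there are automorphisms $\phi_j$ with $|\phi_j(0)|\to1$ such that $F\circ\phi_j$ converges to a map $H:\B^n\to\B^m$. Clearly $E_H=\B^n$, so Proposition~\ref{extend} applies to $H$. By Hopf's lemma and the positivity of the Levi form, $H$ is an immersion at the boundary points it provides. Choose $a\in\B^n$ and a linear map $P:\C^m\to\C^n$ such that $P\circ H$ is locally biholomorphic at $a$. For large $j$, the map $P\circ F\circ\phi_j$ takes the value $P(H(a))$ at a regular point $a_j$, with $a_j\to a$. Since $|\phi_j(a_j)|\to1$, a fiber of the rational map $P\circ F$ has infinitely many isolated points, which is impossible.

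The last assertion follows from \eqref{geo-E}, because the zero set of a non-trivial real analytic function on $\B^n$ has Hausdorff dimension at most $2n-1$.
\end{proof}

\section{The proof of Theorem~\ref{threshold}}

We first record a standard criterion.

\begin{lemma}\label{lift}
Let $F:M\to N$ be a holomorphic map between manifolds of the same dimension, with $M$ complete hyperbolic. Let $U\subset N$ be a domain which meets $F(M)$. If $k_N(F(z);dF_z(v))\geq\frac12k_M(z;v)$ for all $z\in F^{-1}(U)$ and all $v$, then $F:F^{-1}(U)\to U$ is a covering map.
\end{lemma}
\begin{proof}
The map is a local biholomorphism on $F^{-1}(U)$. A partial lift of a piecewise smooth path in $U$ has finite Kobayashi length, so it converges in $M$ and can be continued. Hence all such paths lift from any initial point, and this characterizes coverings among local diffeomorphisms.
\end{proof}

\begin{proof}[Proof that $\theta_n<1$]
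Suppose that $H_j:\B^n\to\B^n$ are not automorphisms and that $\inf_z\|d(H_j)_z\|\to1$. By Lemma~\ref{lift}, each $H_j$ shrinks some tangent vector by a factor at most $\frac12$. After composing with automorphisms, $H_j(0)=0$ and $|d(H_j)_0(v)|\leq\frac12$ for a fixed unit vector $v$. A subsequence converges to a map $H:\B^n\to\B^n$ with $H(0)=0$, $E_H=\B^n$ and $|dH_0(v)|\leq\frac12$. This contradicts Theorem~\ref{ball}.
\end{proof}

The rest of this section, which is not used later, proves that $\theta_n>0$. We construct a Bloch map whose differential is never small, and then bend it into the ball. For a linear map $A$ on $\C^n$ and $z\in\B^n$, put $|A|_z:=\max_{v\neq0}|Av|/k_{\B^n}(z;v)$.

\begin{lemma}\label{bloch}
There is a holomorphic map $g:\B^n\to\C^2$ with $0<\inf_z|dg_z|_z\leq\sup_z|dg_z|_z<\infty$.
\end{lemma}
\begin{proof}
By Kazhdan \cite{Ka}, there is a torsion-free cocompact arithmetic lattice $\Gamma\subset\operatorname{Aut}(\B^n)$ with positive first Betti number. So there is a $\Gamma$-invariant holomorphic $1$-form $\alpha\neq0$ on $\B^n$. Let $\mathcal V$ be the space of holomorphic $1$-forms invariant under some finite index subgroup of $\Gamma$. These forms are closed, as they live on compact K\"ahler manifolds.

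We use the classical device of translating by the commensurator of $\Gamma$, which preserves $\mathcal V$ and is dense in $\operatorname{Aut}(\B^n)$. If a tangent vector $v\neq0$ were annihilated by $\mathcal V$, then $\alpha$ would annihilate the whole $\operatorname{Aut}(\B^n)$-orbit of $v$, and so $\alpha=0$. Hence $\mathcal V$ spans every cotangent space.

Choose finitely many elements of $\mathcal V$ which span the cotangent spaces over a compact fundamental set of $\Gamma$. Each has a finite $\Gamma$-orbit. Their translates therefore generate a finite dimensional space $\mathcal V_0$ which spans every cotangent space, and whose elements are fixed by a single finite index subgroup $\Gamma'$. The set
\[
\{(z,\alpha_1,\alpha_2)\in\B^n\times\mathcal V_0^2:\alpha_1(z)=\alpha_2(z)=0\}
\]
is a complex manifold of dimension $2\dim\mathcal V_0-n$, so it does not project onto $\mathcal V_0^2$. Take $\alpha_1,\alpha_2$ without common zeros and let $dg=(\alpha_1,\alpha_2)$. Then $|dg_z|_z$ is continuous, positive and invariant under the cocompact group $\Gamma'$.
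\end{proof}

\begin{proposition}\label{bend}
There is a holomorphic map $F:\B^n\to\B^2$ with $0<\inf_z\|dF_z\|\leq\sup_z\|dF_z\|<1$.
\end{proposition}

Composing $F$ with the isometric inclusion $\B^2\subset\B^n$ gives $\theta_n>0$.

\begin{proof}
{\sl Step 1. The source.}
Let $\kappa(z,\xi):=(1-\langle z,\xi\rangle)^{-n-1}$ and let $dV$ be the normalized volume of $\B^n$. Every Bloch function is the Bergman projection of a bounded function \cite[Theorem~3.4]{Zh}. So, after multiplication by a constant, the map of Lemma~\ref{bloch} is
\[
g(z)=\int_{\B^n}\kappa(z,\xi)\beta(\xi)\,dV(\xi),\qquad \beta:\B^n\to\C^2,\quad|\beta|\leq1.
\]
Let $\eta:=\inf_z|dg_z|_z>0$, and let $g_r$ be the same integral taken over $B_r:=\{|\xi|\leq r\}$, $r<1$. From \eqref{metric},
\[
|d_z\kappa(z,\xi)|_z=(n+1)\frac{\sqrt{(1-|z|^2)(|\xi|^2-|\langle z,\xi\rangle|^2)}}{|1-\langle z,\xi\rangle|^{n+2}}\leq\frac{C(1-|z|^2)^{1/2}}{|1-\langle z,\xi\rangle|^{n+3/2}}.
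\]
Also $\cosh K_{\B^n}(z,\xi)=|1-\langle z,\xi\rangle|/\sqrt{(1-|z|^2)(1-|\xi|^2)}$. Therefore
\[
\int_{\B^n}|d_z\kappa(z,\xi)|_z\,e^{K_{\B^n}(z,\xi)/2}\,dV(\xi)\leq C'(1-|z|^2)^{1/4}\int_{\B^n}\frac{(1-|\xi|^2)^{-1/4}}{|1-\langle z,\xi\rangle|^{n+1}}\,dV(\xi)\leq A,
\]
with $A$ independent of $z$, by the Forelli--Rudin estimate \cite[Proposition~1.4.10]{Ru}.

\smallskip
{\sl Step 2. The target.}
We realize $\B^2$ as $Y:=\{w\in\C^2:\rho(w):=\Im w_1-|w_2|^2>0\}$, with base point $o:=(i,0)$. Here $k_Y^2=|dw_2|^2/\rho+|\partial\rho|^2/\rho^2$, so the matrix
\[
J(w):=\begin{pmatrix}2\rho(w)&2i\overline{w_2}\sqrt{\rho(w)}\\0&\sqrt{\rho(w)}\end{pmatrix}
\]
satisfies $k_Y(w;J(w)v)=|v|$. The Heisenberg translations and the dilations generate a transitive group of affine automorphisms $\tau$ of $Y$, and $J\circ\tau=d\tau\cdot J$. Hence the form $J^{-1}dJ$ is invariant, and so it is bounded by $C_0k_Y$ for some $C_0>0$. Gronwall's lemma gives, in operator norm,
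\begin{equation}\label{frame}
|J(w)^{-1}J(w')-I|\leq e^{C_0K_Y(w,w')}-1.
\end{equation}
Fix $L\in(0,1)$ with $2C_0L\leq1$ and $2C_0LA\leq\eta/2$, and put $\epsilon:=L/(3A)$.

\smallskip
{\sl Step 3. A fixed point.}
Fix $r<1$. Let $\mathcal X$ be the affine Banach space of $C^1$ maps $F:B_r\to\C^2$ which are holomorphic in the interior and satisfy $F(0)=o$. Let $\mathcal U$ be the open subset of maps with values in $Y$ such that $\max_{B_r}\|dF_z\|<L$, where the norm refers to $k_{\B^n}$ and $k_Y$. Since $B_r$ is geodesically convex, these maps are $L$-Lipschitz from $K_{\B^n}$ to $K_Y$. So they take values in a fixed compact subset of $Y$. Thus $\mathcal U$ is bounded, and maps in $\partial\mathcal U$ take values in $Y$ and have $\max_{B_r}\|dF_z\|=L$. Define $T:\overline{\mathcal U}\to\mathcal X$ by
\[
TF(z):=o+\epsilon\int_{B_r}(\kappa(z,\xi)-1)\,J(F(\xi))\beta(\xi)\,dV(\xi).
\]
This operator is continuous. It is compact, because the maps $TF$ are holomorphic and uniformly bounded on a fixed neighborhood of $B_r$.

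We have $e^{st}-1\leq se^t$ for $0\leq s\leq1$ and $t\geq0$. Hence \eqref{frame} gives
\[
|J(F(z))^{-1}J(F(\xi))-I|\leq2C_0L\,e^{K_{\B^n}(z,\xi)/2}\qquad(F\in\overline{\mathcal U},\ z,\xi\in B_r).
\]
By Step 1,
\begin{equation}\label{approx}
\big|J(F(z))^{-1}d(TF)_z-\epsilon\,d(g_r)_z\big|_z\leq2C_0LA\epsilon,\qquad|d(g_r)_z|_z\leq A.
\end{equation}
Consequently, if $F\in\overline{\mathcal U}$ and $F=o+t(TF-o)$ with $t\in[0,1]$, then
\[
\|dF_z\|=|J(F(z))^{-1}dF_z|_z\leq2A\epsilon<L,
\]
so $F\notin\partial\mathcal U$. The constant map $o$ lies in $\mathcal U$, and the Leray--Schauder theorem yields $F_r\in\mathcal U$ with $TF_r=F_r$.

\smallskip
{\sl Step 4. The limit.}
Along a sequence $r\to1$, the $L$-Lipschitz maps $F_r$ converge locally uniformly to a holomorphic map $F:\B^n\to Y$, and $g_r\to g$. By \eqref{approx}, $|J(F(z))^{-1}dF_z-\epsilon\,dg_z|_z\leq\epsilon\eta/2$. Hence $\epsilon\eta/2\leq\|dF_z\|\leq L$ for all $z$.
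\end{proof}

\section{The proofs of Theorem~\ref{cover} and Theorem~\ref{main}}

In this section $D$, $G$ and $F$ are as in Theorem~\ref{cover}. Both domains are complete hyperbolic \cite{Gr}. We write $\delta_D(z)$ for the Euclidean distance from $z$ to $\partial D$.

Let $z_j\to p\in\partial D$. The squeezing function of $D$ tends to $1$ at the boundary \cite{DFW,DGZ,KZ}. This means that there are injective holomorphic maps $\Phi_j:D\to\B^n$ with $\Phi_j(z_j)=0$ and $r_j\B^n\subset D_j:=\Phi_j(D)$, where $r_j\to1$. From these inclusions,
\begin{equation}\label{conv}
k_{D_j}/k_{\B^n}\to1\quad\text{and}\quad K_{D_j}\to K_{\B^n}\quad\text{locally uniformly.}
\end{equation}
Moreover $\Phi_j^{-1}\to p$ locally uniformly on $\B^n$. Indeed, any limit maps $\B^n$ into $\overline D$ and $0$ to $p$, so it is constant because $D$ has a strictly plurisubharmonic defining function.

If in addition $F(z_j)$ tends to $\partial G$, choose analogous maps $\Psi_j:G\to\B^n$ with $\Psi_j(F(z_j))=0$. A subsequence of $\Psi_j\circ F\circ\Phi_j^{-1}$ converges to a map $H:\B^n\to\B^n$ with $H(0)=0$. We call $H$ a {\sl limit map of $F$ at $p$}. By \eqref{conv} and its analogue for $G$, along the subsequence
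\begin{equation}\label{normconv}
\|dF_{\Phi_j^{-1}(x)}\|\to\|dH_x\|\quad\text{locally uniformly in }x\in\B^n.
\end{equation}

\begin{lemma}\label{limit}
Suppose that $p\in\partial D$ satisfies {\rm (a)} or {\rm (b)}. Then the cluster set of $F$ at $p$ meets $\partial G$, and every limit map of $F$ at $p$ is unitary.
\end{lemma}
\begin{proof}
In case (b), for a sequence $z_j\to p$, put $A_j:=\Phi_j(E_F\cap B_D(z_j,R))$. For large $j$ these sets are non-empty. Since $K_{\B^n}\leq K_{D_j}$, they lie in the compact set $Q:=\overline{B_{\B^n}(0,R)}$.

Suppose that the cluster set at $p$ is contained in $G$. Choose $z_j\to p$ with $|F(z_j)|\to\limsup_{z\to p}|F(z)|$. A subsequence of $F\circ\Phi_j^{-1}$ converges to a holomorphic map with values in the cluster set. The Euclidean norm of this map is maximal at $0$, so the map is a constant, which lies in $G$. Hence $\|dF_{\Phi_j^{-1}(x)}\|\to0$ locally uniformly. This contradicts (a) at $x=0$, and (b) at the points of $A_j$.

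Now let $H$ be a limit map at $p$. In case (a), \eqref{normconv} gives $\inf_x\|dH_x\|>\theta_n$, so $H$ is an automorphism. In case (b), suppose that it is not. By Theorem~\ref{ball}, the compact set $E_H\cap Q$ has zero $s$-dimensional Hausdorff measure. Cover it by finitely many open sets $O_i\Subset\B^n$ with $\sum_i(\operatorname{diam}O_i)^s<c$ for the distance $K_{\B^n}$. By \eqref{normconv}, $A_j\subset\bigcup_iO_i$ for large $j$. By \eqref{conv}, the strict inequality then holds for the distance $K_{D_j}$ as well. This contradicts thickness. In both cases $H$ is an automorphism fixing $0$, hence unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}(1)]
{\sl Step 1. $F$ is a covering over a collar of $\partial G$.}
We claim that, for small $\epsilon>0$ and $U:=\{w\in G:\delta_G(w)<\epsilon\}$,
\[
k_G(F(z);dF_z(v))\geq\tfrac12k_D(z;v)\qquad(z\in F^{-1}(U),\ v\in\C^n).
\]
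Otherwise the inequality fails at points $z_j$ with $F(z_j)\to\partial G$, and we may assume that $z_j\to p\in\partial D$. A corresponding limit map satisfies $|dH_0(v)|\leq\frac12$ for some unit vector $v$, against Lemma~\ref{limit}.

Since $n\geq2$ and $G$ is pseudoconvex, for small $\epsilon$ the collar $U$ is connected, and its envelope of holomorphy is $G$ by Hartogs' theorem. By Lemma~\ref{limit}, $U$ meets $F(D)$. So Lemma~\ref{lift} shows that $F:F^{-1}(U)\to U$ is a covering.

\smallskip
{\sl Step 2. $F$ is a covering.}
Let $\pi_U:\widetilde U\to U$ and $\pi:\widetilde G\to G$ be the universal coverings. By Step 1, there is a holomorphic map $f:\widetilde U\to D$ with $F\circ f=\pi_U$.

Kerner's theorem \cite{Ke} states that the envelope of holomorphy of the universal covering of a domain is the universal covering of its envelope; see \cite[Section~2]{NS}. So $\widetilde G$ is the envelope of $\widetilde U$, and the natural map $\iota:\widetilde U\to\widetilde G$ satisfies $\pi\circ\iota=\pi_U$. As $D$ is Stein, there is a holomorphic map $\hat f:\widetilde G\to D$ with $\hat f\circ\iota=f$. By the identity principle, $F\circ\hat f=\pi$. Therefore
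\[
k_{\widetilde G}\geq\hat f^*k_D\geq\hat f^*F^*k_G=\pi^*k_G=k_{\widetilde G},
\]
and equality holds throughout. Since $\widetilde G$ is complete hyperbolic, Lemma~\ref{lift} shows that $\hat f$ is a covering of $D$. In particular $\hat f$ and its differentials are onto, whence $F^*k_G=k_D$. Applying Lemma~\ref{lift} to $F$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F:D\to G$ be holomorphic and isometric on a complete collection. By \eqref{geo-E}, $\|dF_z\|\equiv1$. Since $\theta_n<1$, Theorem~\ref{cover}(1) shows that $F$ is a covering. As $G$ is simply connected, $F$ is a biholomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}(2)]
Conditions (a) and (b) are open in $p$. So there is a neighborhood $W$ of $p$ in $\partial D$ such that Lemma~\ref{limit} applies at all points of $\overline W$.

For $q\in W$ let $\nu_q$ be the outer unit normal, and put $\gamma_q(t):=q-e^{-2t}\nu_q$ for $t\geq t_0$, with $t_0$ large. We use two results of Balogh and Bonk \cite{BB}. First, there is $C>0$, independent of $q$, with
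\[
\big|K_D(\gamma_q(t),\gamma_q(t'))-|t-t'|\big|\leq C.
\]
Second, $G$ is Gromov hyperbolic. That is, for $(x|y)_w:=\frac12\big(K_G(x,w)+K_G(y,w)-K_G(x,y)\big)$, there is $\Delta\geq0$ such that
\begin{equation}\label{gromov}
(x|y)_w\geq\min\{(x|u)_w,(u|y)_w\}-\Delta\qquad(x,y,u,w\in G).
\end{equation}
Fix $o\in G$, and set $C_1:=C+1$ and $T:=4C_1+2\Delta+1$. For integers $k\geq0$ put
\[
y_k(q):=\gamma_q(t_0+kT),\qquad x_k(q):=F(y_k(q)),\qquad d_k(q):=K_G(o,x_k(q)).
\]

\smallskip
{\sl Step 1. There is $M\geq\sup_Wd_0$ such that, for $q\in W$ and $k\geq1$,}
\begin{equation}\label{escape}
d_k(q)>\max\{M,d_{k-1}(q)\}\quad\Longrightarrow\quad d_{k+1}(q)\geq d_k(q)+1.
\end{equation}
If $M$ is large and $d_k(q)>M$, then $F$ changes the mutual distances of $y_{k-1}(q),y_k(q),y_{k+1}(q)$ by at most $1$. Indeed, otherwise we scale at a sequence of middle points whose images tend to $\partial G$. The scaled triples stay in a compact subset of $\B^n$, and by \eqref{conv} we get a limit map, at a point of $\overline W$, which is not an isometry. This contradicts Lemma~\ref{limit}.

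Thus, omitting $q$, we have $|K_G(x_{k\pm1},x_k)-T|\leq C_1$ and $K_G(x_{k-1},x_{k+1})\geq2T-C_1$. If also $d_k>d_{k-1}$, then
\[
(x_{k-1}|x_{k+1})_{x_k}\leq\tfrac32C_1,\qquad(x_{k-1}|o)_{x_k}>\tfrac12(T-C_1)>\tfrac32C_1+\Delta.
\]
By \eqref{gromov}, $(o|x_{k+1})_{x_k}\leq\frac32C_1+\Delta$. Hence $d_{k+1}\geq d_k+T-4C_1-2\Delta=d_k+1$.

\smallskip
{\sl Step 2. $F$ extends continuously to an open set $W'\subset W$, and $F(W')\subset\partial G$.}
Every point of $D$ near $p$ is within distance $T+C$ of some $y_k(q)$, and the cluster set of $F$ at $p$ meets $\partial G$. So the numbers $d_k(q)$ are unbounded. Choose $q_0$ with $\sup_kd_k(q_0)>M$, and the least $k_0$ with $d_{k_0}(q_0)>M$. Then $k_0\geq1$, and the hypothesis of \eqref{escape} holds for $k=k_0$ and all $q$ in a connected neighborhood $W'$ of $q_0$. By induction, $d_k(q)\geq k-k_0$ for $q\in W'$ and $k\geq k_0$.

It follows that $K_G(o,F(\gamma_q(t)))\geq t/T-C_2$ on $W'$. Since $K_G(o,w)\leq-\frac12\log\delta_G(w)+C_3$, we get
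\[
\delta_G(F(z))\leq C_4\,\delta_D(z)^{1/T}\qquad(z=\gamma_q(t),\ q\in W').
\]
Now $k_G(w;v)\geq c|v|/\sqrt{\delta_G(w)}$ by \cite{Gr}, and $k_D(z;v)\leq|v|/\delta_D(z)$. So at these points the Euclidean norm of $dF_z$ is at most $C_5\,\delta_D(z)^{1/(2T)-1}$. This bound is integrable along the normals. Hence $F(\gamma_q(t))$ converges as $t\to\infty$, uniformly in $q\in W'$, to a point of $\partial G$.

\smallskip
{\sl Step 3. $F$ is a covering.}
By boundary uniqueness, the continuous CR map $F:W'\to\partial G$ is not constant. Such a map between real analytic strongly pseudoconvex hypersurfaces is a smooth local diffeomorphism \cite{PT} and extends holomorphically \cite{Pi}. It is thus a local biholomorphic equivalence of the boundaries. By Nemirovski and Shafikov \cite[Theorem~A]{NS}, any such equivalence extends to a biholomorphism $\widehat F:\widetilde D\to\widetilde G$ of the universal coverings. If $\pi_D,\pi_G$ are the projections, the identity principle gives $F\circ\pi_D=\pi_G\circ\widehat F$. Hence $F^*k_G=k_D$, and Lemma~\ref{lift} applies.
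\end{proof}

\section{Examples}

We finish by showing that the hypotheses cannot be weakened. We write $z=(z',z_n)\in\C^{n-1}\times\C$.

\begin{example}\label{ex-ball}
Let $f(z):=z_1^2+\dots+z_n^2$ and $F:=(f,0,\dots,0):\B^n\to\B^n$. From \eqref{metric},
\[
\|dF_z\|^2=\frac{4(1-|z|^2)(|z|^2-|f(z)|^2)}{(1-|f(z)|^2)^2}=1-\left(\frac{1+|f(z)|^2-2|z|^2}{1-|f(z)|^2}\right)^2.
\]
So $E_F$ is the zero set of $1+|f|^2-2|z|^2$. This function changes sign in $\B^n$, so $E_F$ has dimension $2n-1$. By Lemma~\ref{line}, $E_F$ is a union of complex geodesics on which $F$ is an isometry. Thus the bound $2n-1$ in Theorem~\ref{ball} is optimal.

The Whitney map $z\mapsto(z',z_nz)$ from $\B^n$ to $\B^{2n-1}$ is proper, and affine on each slice $\{z_n=\mathrm{const}\}$. It is therefore isometric on a complete collection, but it is not injective. Thus the bound $2n-2$ is optimal.
\end{example}

\begin{example}\label{ex-ell}
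Let $D:=\{|z'|^2+|z_n|^4<1\}$ and $F(z):=(z',z_n^2)\in\B^n$. The slices of $D$ parallel to the $z_1$-axis are mapped biholomorphically onto complex geodesics of $\B^n$. Since $F$ does not increase distances, they are complex geodesics of $D$. They form a complete collection, and $F$ is branched.
\end{example}

\begin{example}\label{ex-cover}
Realize $\B^n$ as $\Ha:=\{\Im z_n>|z'|^2\}$. The map $F(z):=(z'/\sqrt{z_n},\,z_n^{\,i})$ is an infinite covering of the real analytic strongly pseudoconvex domain
\[
G:=\{e^{-\pi}<|w_n|<1,\ |w'|^2+\sin\log|w_n|<0\}
\]
of Burns and Shnider \cite{BS}. Its deck transformations are $\tau_t(z)=(tz',t^2z_n)$, $t\in e^{\pi\mathbb Z}$. We have
\[
\cosh K_\Ha(x,y)=\frac{|\varrho(x,y)|}{\sqrt{\varrho(x,x)\varrho(y,y)}},\qquad\varrho(x,y):=\frac{x_n-\overline{y_n}}{2i}-\langle x',y'\rangle.
\]
If $x_n=y_n=a$, then $|\varrho(x,y)|\leq2\Im a$. For $t\in e^{\pi\mathbb Z}\setminus\{1\}$, taking real parts gives
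\[
\frac{|\varrho(x,\tau_ty)|}{t}\geq\frac{(t-1)^2}{2t}\Im a\geq2\Im a.
\]
Hence $K_G(F(x),F(y))=\min_tK_\Ha(x,\tau_ty)=K_\Ha(x,y)$. So $F$ is isometric on the complete collection of complex geodesics contained in the slices $\{z_n=a\}$.
\end{example}

\begin{example}\label{ex-local}
Let $G\supsetneq\B^n$ be a smooth bounded strongly convex domain. If a complex geodesic of $\B^n$ has its boundary circle in $\partial G$, then $\partial G$ is tangent to the sphere along that circle. The disc is then stationary in $G$, hence a complex geodesic of $G$ by \cite{Le}. So the inclusion $\B^n\to G$ is isometric on it.

First obtain $G$ by a small $C^\infty$ bump of $\B^n$ near one boundary point. The small discs near the antipodal point cover a one-sided neighborhood of it. Thus Theorem~\ref{cover}(2) fails for $C^\infty$ boundaries.

Next let $n\geq3$ and, for small $\epsilon>0$, take the real analytic strongly convex domain
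\[
G:=\{|z|<2:\ |z|^2-\epsilon(|z'|^2-|z_n|^2)^2<1\}.
\]
Consider the discs $\zeta\mapsto(a+\zeta b,\zeta/\sqrt2)$, where $a,b\in\C^{n-1}$ are orthogonal and $|a|^2+|b|^2=\frac12$. Their boundaries lie in $\partial\B^n\cap\partial G$. For fixed $\zeta$, the number $|a+\zeta b|^2=|a|^2+|\zeta|^2|b|^2$ takes every value between $|\zeta|^2/2$ and $1/2$. By unitary invariance in $z'$, the discs cover the open set $\{|z_n|<|z'|<1/\sqrt2\}$. Hence, for a general real analytic target, geodesics which cover an open set need not give slice rigidity.
\end{example}

\end{document}
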